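\documentclass[oneside,reqno,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RHom}{\operatorname{RHom}}

\title{Rabinowitz duality and the Evans--Lekili conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

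\begin{document}

\begin{abstract}
We disprove the conjecture of Evans and Lekili that a compound Du Val singularity has a small resolution with $\ell$ exceptional curves exactly when the symplectic cohomology of its Milnor fibre has rank $\ell$ in all negative degrees. We give infinitely many counterexamples for each of $\ell=1,2,3$. Their ranks are unbounded, as a consequence of Serre duality on an orbifold curve, and we compute them in every degree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{section:introduction}

The symplectic cohomology of a Liouville domain is the Floer cohomology of Hamiltonians whose slopes at infinity become large and positive. Cieliebak, Frauenfelder and Oancea \cite{cfo} showed that Rabinowitz Floer homology combines it with the corresponding theory for negative slopes in a long exact sequence. Ganatra, Gao and Venkatesh \cite{ggv} constructed the open string version, called the Rabinowitz Fukaya category.

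Bae, Jeong and Kim \cite{bjk} proved that the derived Rabinowitz Fukaya category of a graded $2n$-dimensional Liouville domain is $(n-1)$-Calabi--Yau, provided the wrapped Fukaya category has countably many generators whose morphism spaces are finite-dimensional in each degree. Their pairing multiplies two morphisms and then integrates. It exchanges positive and negative wrapping, so that information can be carried from one side to the other. This paper studies Milnor fibres of threefold singularities for which Serre duality gives an algebraic counterpart of that pairing.

The singularities in question are the following.
\begin{dfn}
An isolated threefold hypersurface singularity is {\em compound Du Val} (cDV) if a general hyperplane section through it is a Du Val singularity. A resolution is {\em small} if its exceptional set is a curve.
\end{dfn}

By Reid \cite{reid}, these are exactly the Gorenstein terminal threefold singularities. Evans and Lekili \cite{el} computed the symplectic cohomology of the Milnor fibre for several families of them, building on the mirror symmetry results of Lekili and Ueda \cite{lu}. They were led to the following.

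\begin{conj}[{\cite[Conjecture 1.4]{el}}]\label{conj:el}
Let $V$ be the Milnor fibre of a cDV singularity. The singularity has a small resolution whose exceptional set has $\ell$ irreducible components if and only if $\dim SH^{-k}(V;\C)=\ell$ for all $k\geq1$.
\end{conj}

Adaloglou, Pasquotto and Zanardini \cite{apz} confirmed this for weighted homogeneous singularities of type $cA_n$. To our knowledge, all the evidence comes from weighted homogeneous examples. The links of these carry periodic Reeb flows, and the ranks are bounded for that reason alone. This suggests a more basic question:
\begin{center}
{\em Does a small resolution force the ranks of symplectic cohomology to be bounded?}
\end{center}
We show that it does not. Let $\p=(p_1,p_2,p_3)$ be a triple of integers $p_i\geq 2$ such that
\begin{equation}\label{eq:delta}
\delta=1-\frac1{p_1}-\frac1{p_2}-\frac1{p_3}>0 .
\end{equation}
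Let $X_\p$ be the germ at $0\in\C^4$ of the hypersurface defined by
\begin{equation}\label{eq:singularity}
F_\p=x^{p_1}+y^{p_2}+z^{p_3}+xyz+w^2,
\end{equation}
and let $V_\p$ be its Milnor fibre. For $m\geq2$, put
\begin{equation}\label{eq:rm}
r_m=1+m-\sum_{i=1}^3\Big\lceil \frac m{p_i}\Big\rceil,\qquad e_m=\#\{\,i \mid p_i\text{ is even and divides }m\,\}.
\end{equation}

\begin{thm}[Theorems \ref{thm:lowerbound} and \ref{thm:ranks}, Propositions \ref{prop:cA} and \ref{prop:cD}]\label{thm:main}
For every triple $\p$ satisfying \eqref{eq:delta}, the following hold.
\begin{enumerate}
\item\label{item1} For each even $m\geq2$, we have $\dim SH^{5-m}(V_\p;\C)\geq r_m>\delta m-2$.
\item\label{item2} More precisely, for each $k\geq1$,
$$\dim SH^{-k}(V_\p;\C)=\begin{cases} r_{k+2}+r_{k+5}+e_{k+3} & (k\text{ odd}),\\ r_{k+3}+r_{k+4}+e_{k+2} & (k\text{ even}).\end{cases}$$
\item\label{item3} If $\p$ has the form $(3,3,2c)$, $(2,3,2c)$ or $(2,2b,2c)$, then $X_\p$ is a cDV singularity with a small resolution having $1$, $2$ or $3$ exceptional curves, respectively.
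\end{enumerate}
In particular, Conjecture \ref{conj:el} is false.
\end{thm}

For instance, $X_{(2,4,6)}$ has a small resolution with three exceptional curves. Its symplectic cohomology has the predicted rank $3$ in degrees $-1,\dots,-7$, but it has rank $4$ in degree $-8$.

Theorem \ref{thm:main} refutes the implication from small resolutions to constant rank, which is the one that \cite{el} mainly addresses. We make no claim about the opposite implication.

We now explain the proof of \eqref{item1}. Li \cite{li}, extending work of Keating \cite{keating} in one dimension lower, identified the wrapped Fukaya category of $V_\p$ with the $3$-Calabi--Yau completion of an algebra derived equivalent to an orbifold projective line. Together with the open-closed isomorphism, this is the only Floer theory that the proof of Theorem \ref{thm:main} uses. We realize the completion as a dg algebra $B$ of Dolbeault forms and enlarge it to an algebra $\widehat B$ in which negative wrapping is allowed. As in \cite{bjk}, multiplication followed by integration gives a diagram
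\begin{equation}\label{eq:diagram}
\xymatrix{0\ar[r]& B\ar[r]\ar[d]& \widehat B\ar[r]\ar[d]& \widehat B/B\ar[r]\ar[d]&0\\
0\ar[r]& (\widehat B/B)^\vee[-2]\ar[r]& \widehat B^\vee[-2]\ar[r]& B^\vee[-2]\ar[r]&0}
\end{equation}
whose vertical arrows are quasi-isomorphisms.

We use this duality twice. First, it identifies the bimodule that generates $B$. Second, it turns each central element of $\widehat B$ into a trace on $B$, and therefore into a functional on symplectic cohomology. The negatively wrapped part of $\widehat B$ contains the canonical ring of the orbifold, whose elements of even degree are central. Condition \eqref{eq:delta} says that the orbifold is hyperbolic, so this ring grows linearly, and \eqref{item1} follows.

The paper is organized in three further sections. Section \ref{section:wrapped} constructs $B$ and $\widehat B$ and relates them to the Milnor fibre. Section \ref{section:ranks} proves \eqref{item1} by means of traces and \eqref{item2} by a Mayer--Vietoris argument. Section \ref{section:examples} constructs the small resolutions and gives an application to Reeb flows.

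\section{Wrapped Fukaya category of the Milnor fibre}\label{section:wrapped}

We work over $\C$ and fix a triple $\p$ satisfying \eqref{eq:delta}. Dg algebras are graded cohomologically, and $HH_j$ denotes the part of Hochschild homology in cohomological degree $-j$.

\subsection{The orbifold curve}
By \cite{fox}, there are a compact Riemann surface $C$ and a finite group $G$ of automorphisms of $C$ such that $C/G=\PP^1$ and the quotient map $\pi$ has exactly three branch points, of orders $p_1,p_2,p_3$. The canonical bundle $\omega$ of $C$ has degree $\delta|G|>0$, so $C$ has genus at least $2$. We write
$$R_m=H^0(C,\omega^m)^G .$$

\begin{lem}\label{lem:rr}
We have $\dim R_0=1$, and $R_m=0$ for $m<0$ and for $m=1$. For $m\geq2$, we have $\dim R_m=r_m>\delta m-2$.
\end{lem}
\begin{proof}
The statements for $m\leq0$ are clear. For $m\geq1$, an invariant $m$-differential on $C$ is the same as a meromorphic $m$-differential on $\PP^1$ which is regular away from the branch points and has a pole of order at most $m-\lceil m/p_i\rceil$ at the $i$-th one. Thus $(\pi_*\omega^m)^G$ is a line bundle of degree $m-\sum_i\lceil m/p_i\rceil$. For $m=1$ this degree is $-2$. For $m\geq2$ we have $H^1(C,\omega^m)=0$, so $\dim R_m$ is the Euler characteristic $r_m$ of this line bundle. The inequality follows from $\lceil s\rceil<s+1$.
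\end{proof}

Accordingly, we put $r_0=1$ and $r_1=0$. Note also that $r_2=0$.

The $G$-equivariant coherent sheaves on $C$ are the coherent sheaves on the weighted projective line of type $\p$. By Geigle and Lenzing \cite{gl}, there is an equivariant vector bundle $E$ which generates their derived category and has no higher self-extensions. Its endomorphism algebra is the canonical algebra of type $\p$, which has finite global dimension.

\subsection{The Rabinowitz algebra}
Consider the equivariant sheaves of graded algebras
$$\T=\bigoplus_{a\geq0}\omega^{-a}[a]\ \subset\ \widehat\T=\bigoplus_{a\in\Z}\omega^{-a}[a].$$
A local generator $t$ of $\omega^{-1}$ has degree $-1$ and commutes with functions, and the product is $t^a\cdot t^{a'}=t^{a+a'}$. In particular, $t^2\neq0$. We refer to $a$ as the {\em weight}.

\begin{dfn}
For $a\in\Z$, let
$$B_a=\Omega^{0,*}\big(C,\mathcal End(E)\otimes\omega^{-a}[a]\big)^G .$$
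With the differential $\overline\partial$ and the Koszul sign rule, we obtain dg algebras
$$B=\bigoplus_{a\geq0}B_a\ \subset\ \widehat B=\bigoplus_{a\in\Z}B_a .$$
We call $\widehat B$ the {\em Rabinowitz algebra}.
\end{dfn}

The complex $B_a$ lies in degrees $-a$ and $1-a$. In particular, the degree $2$ part of $B_{-1}$ consists of $(1,1)$-forms with values in $\mathcal End(E)$. We define $\tr:\widehat B\to\C$ on this part by taking the fibrewise trace and integrating over $C$, and we let it vanish in all other weights and degrees.

\begin{lem}\label{lem:duality}
The map $\tr$ vanishes on boundaries and on graded commutators. For all $a,k\in\Z$, the pairing
$$H^k(B_a)\times H^{2-k}(B_{-1-a})\to\C,\qquad (b,b')\mapsto\tr(bb')$$
is perfect.
\end{lem}
\begin{proof}
Boundaries are killed by Stokes' theorem. For commutators, it suffices to consider elements of weights $a$ and $a'$ with $a+a'=-1$. Then $aa'$ is even, so $t^a$ and $t^{a'}$ commute in the graded sense. The claim follows because forms are graded commutative and the matrix trace is cyclic. Up to sign, the pairing is the Serre duality pairing between $H^i(C,\mathcal End(E)\otimes\omega^{-a})$ and $H^{1-i}(C,\mathcal End(E)\otimes\omega^{1+a})$. It is $G$-invariant, so it remains perfect on invariants.
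\end{proof}

Since $\tr$ vanishes on $B$, this gives the diagram \eqref{eq:diagram}.

\begin{rmk}
The algebra $\widehat B$ is a model of the cluster category of the weighted projective line, whose $2$-Calabi--Yau property is known from \cite{keller-orbit,bkl}. The cohomology of $B$ is finite-dimensional in each degree. Hence Proposition \ref{prop:sh} below shows that the theorem of \cite{bjk} applies to $V_\p$, and \eqref{eq:diagram} is the algebraic counterpart of their duality. We do not need an equivalence between $\widehat B$ and the Floer-theoretic Rabinowitz category, and we do not prove one.
\end{rmk}

\subsection{Calabi--Yau completion}
For a homologically smooth dg algebra $A$, let $\Theta_A=\RHom_{A^e}(A,A^e)$. Keller's {\em $3$-Calabi--Yau completion} $\Pi_3(A)$ is the tensor algebra over $A$ of a cofibrant replacement of $\Theta_A[2]$. We recall three facts from \cite[Sections 4 and 6]{keller-cy}.
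\begin{enumerate}
\item[(a)] If $A$ is also proper, then $\Theta_A$ is the inverse of the bimodule $A^\vee$.
\item[(b)] A derived Morita equivalence between $A$ and $A'$ induces one between $\Pi_3(A)$ and $\Pi_3(A')$.
\item[(c)] Let $A$ be a finite-dimensional algebra of global dimension at most $2$, given by a quiver with minimal relations $\rho_i$. Add an arrow $c_i$ in the direction opposite to each $\rho_i$. Then $\Pi_3(A)$ is quasi-isomorphic to the Ginzburg dg algebra of the enlarged quiver with potential $\sum_ic_i\rho_i$.
\end{enumerate}

\begin{lem}\label{lem:completion}
The dg algebra $B$ is quasi-isomorphic to $\Pi_3(B_0)$.
\end{lem}
\begin{proof}
For bounded complexes $\mathcal F$ and $\mathcal F'$ of equivariant coherent sheaves, consider the composition map
$$\RHom(E,\mathcal F')\otimes^L_{\RHom(E,E)}\RHom(\mathcal F,E)\to\RHom(\mathcal F,\mathcal F').$$
It is a quasi-isomorphism for $\mathcal F'=E$, and therefore for every $\mathcal F'$, because $E$ generates. Taking $\mathcal F$ and $\mathcal F'$ to be twists of $E$, we see that multiplication
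\begin{equation}\label{eq:mult}
B_a\otimes^L_{B_0}B_{a'}\to B_{a+a'}
\end{equation}
is a quasi-isomorphism for all $a,a'\in\Z$. Consequently, the natural map from the derived tensor algebra of $B_1$ over $B_0$ to $B$ is a quasi-isomorphism, and $B_1$ is the inverse of the bimodule $B_{-1}$.

By Lemma \ref{lem:duality}, the trace gives a quasi-isomorphism of bimodules $B_{-1}\to B_0^\vee[-2]$. The dg algebra $B_0$ is smooth and proper, being quasi-isomorphic to the canonical algebra. Hence $B_1\simeq\Theta_{B_0}[2]$ by (a).
\end{proof}

We now turn to the Milnor fibre. Let $Q_\p$ be the quiver with vertices $0$, $1$ and $(i,j)$, where $1\leq i\leq3$ and $1\leq j<p_i$, and with arrows
$$\alpha_1,\alpha_2:0\to1,\qquad \beta_i:1\to(i,1),\qquad \gamma_i:(i,1)\to0,\qquad (i,j)\to(i,j+1).$$
Equip it with the potential
$$W_\p=\gamma_1\beta_1\alpha_2+\gamma_2\beta_2\alpha_1+\gamma_3\beta_3(\alpha_1+\alpha_2).$$
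We use the following two theorems. The signs in $W_\p$ and the orientations of the three arms do not affect the derived category in the first one.

\begin{thm}[Li \cite{li}]\label{thm:li}
The Milnor fibre $V_\p$ has a Weinstein handle decomposition such that the wrapped Floer $A_\infty$-algebra of the Lagrangian cocores is quasi-isomorphic to the Ginzburg dg algebra of $(Q_\p,W_\p)$.
\end{thm}

\begin{thm}[\cite{cdgg,ganatra}]\label{thm:oc}
Let $V$ be a Weinstein domain of dimension $2n$ with $c_1(V)=0$. The Lagrangian cocores generate the wrapped Fukaya category $\W(V)$, and the open-closed map $HH_{n-k}(\W(V))\to SH^k(V)$ is an isomorphism.
\end{thm}

\begin{prop}\label{prop:sh}
The category $\W(V_\p)$ is derived Morita equivalent to $B$. In particular,
$$SH^k(V_\p)\cong HH_{3-k}(B)\quad\text{for all }k\in\Z .$$
\end{prop}
\begin{proof}
Let $A$ be the algebra obtained from $Q_\p$ by deleting the arrows $\gamma_i$ and imposing the relations
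$$\beta_1\alpha_2=\beta_2\alpha_1=\beta_3(\alpha_1+\alpha_2)=0 .$$
This is the squid algebra of type $\p$. It has global dimension $2$, and it is derived equivalent to the weighted projective line of type $\p$ \cite{lm}, hence to $B_0$. By (c), the Ginzburg algebra in Theorem \ref{thm:li} is $\Pi_3(A)$. By (b) and Lemma \ref{lem:completion}, it is derived Morita equivalent to $B$. The proposition now follows from Theorem \ref{thm:oc} and the Morita invariance of Hochschild homology.
\end{proof}

\section{Ranks of symplectic cohomology}\label{section:ranks}

This section proves parts \eqref{item1} and \eqref{item2} of Theorem \ref{thm:main}. The first subsection is all that is needed to obtain unbounded ranks. The other two determine the ranks exactly.

\subsection{Construction of traces}
Let $m\geq2$ be even and let $\phi\in R_m$. We regard $\phi\cdot\mathrm{Id}_E$ as a cycle of degree $m$ in $B_{-m}$, and denote it again by $\phi$. Define
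$$\tau_\phi:B\to\C,\qquad \tau_\phi(b)=\tr(\phi b).$$
This functional is supported in degree $2-m$.

\begin{lem}\label{lem:trace}
The functional $\tau_\phi$ induces a linear map $HH_{m-2}(B)\to\C$, whose value on the Hochschild class of a cycle $b\in B$ is $\tr(\phi b)$.
\end{lem}
\begin{proof}
Locally, $\phi$ is a holomorphic function times $t^{-m}$. As $m$ is even, it is a central cycle of $\widehat B$. Lemma \ref{lem:duality} therefore shows that $\tau_\phi$ vanishes on boundaries and on graded commutators. Projection to the chains of length zero is a chain map from the Hochschild complex of $B$ to $B/[B,B]$. We compose it with $\tau_\phi$.
\end{proof}

\begin{thm}\label{thm:lowerbound}
For each even $m\geq2$, the assignment $\phi\mapsto\tau_\phi$ is an injection $R_m\to SH^{5-m}(V_\p)^\vee$. In particular,
$$\dim SH^{5-m}(V_\p)\geq r_m>\delta m-2 .$$
\end{thm}
\begin{proof}
Suppose $\phi\neq0$. The complex $B_{-m}$ vanishes below degree $m$, so $\phi$ represents a nonzero class in $H^m(B_{-m})$. By Lemma \ref{lem:duality}, there is a cycle $b\in B_{m-1}$ of degree $2-m$ with $\tr(\phi b)\neq0$. Since $m-1\geq0$, this cycle belongs to $B$. Thus $\tau_\phi$ is nonzero on $HH_{m-2}(B)$ by Lemma \ref{lem:trace}. Proposition \ref{prop:sh} identifies this group with $SH^{5-m}(V_\p)$, and Lemma \ref{lem:rr} gives the estimate.
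\end{proof}

\subsection{Local Hochschild homology}
For the exact computation, we regard $C$ as an algebraic curve. Let $U\subset C$ be a $G$-invariant affine open subset. The Hochschild homology of a crossed product decomposes as
\begin{equation}\label{eq:sectors}
HH_*(\T(U)\rtimes G)\cong\Big(\bigoplus_{g\in G}HH_*\big(\T(U),\T(U)g\big)\Big)^G ,
\end{equation}
naturally in $U$; see for instance \cite{baranovsky}. We compute the summands, starting with the algebra in one variable.

\begin{lem}\label{lem:onevariable}
Let $\Lambda=\C\langle t\rangle$ with $\deg t=-1$, and let $g$ be the automorphism $t\mapsto\zeta t$.
\begin{enumerate}
\item The weight zero part of $HH_*(\Lambda,\Lambda g)$ is $\C$, placed in $HH_0$.
\item For $a\geq1$, the weight $a$ part vanishes unless $\zeta=(-1)^{a-1}$. In that case it has dimension one in each of $HH_a$ and $HH_{a+1}$, and vanishes in the other degrees.
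\end{enumerate}
A rescaling $t\mapsto\lambda t$ acts on the weight $a$ part by $\lambda^a$.
\end{lem}
\begin{proof}
Use the standard two-term bimodule resolution of a tensor algebra. It computes the homology by the complex $\Lambda\otimes\C t\to\Lambda$ whose differential sends $t^{a-1}\otimes t$ to $\pm(\zeta-(-1)^{a-1})t^a$.
\end{proof}

Functions are central in $\T$, and Hochschild homology commutes with central localization. Hence the groups $HH_j(\T(U))$, for $U$ affine, are the sections of an equivariant quasi-coherent sheaf on $C$. Let $\HH^a_j$ be its part of weight $a$.

\begin{lem}\label{lem:untwisted}
In weight zero, we have $\HH^0_0=\mathcal O$ and $\HH^0_1=\omega$. For odd $a\geq1$, we have $\HH^a_a\cong\omega^{-a}$ and $\HH^a_{a+2}\cong\omega^{1-a}$, and there is an exact sequence of equivariant sheaves
$$0\to\omega^{1-a}\to\HH^a_{a+1}\to\omega^{-a}\to0 .$$
All the other sheaves $\HH^a_j$ vanish.
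\end{lem}
\begin{proof}
Let $R=\mathcal O(U)$. The algebra $\T(U)$ is the tensor algebra over $R$ of $\omega^{-1}(U)[1]$. Its Hochschild homology relative to $R$ is therefore computed by the two-term complex in the proof of Lemma \ref{lem:onevariable}, with $\zeta=1$. This gives $R$ in weight zero, and a copy of $\omega^{-a}(U)$ in each of $HH_a$ and $HH_{a+1}$ for odd $a$. It gives nothing for even $a>0$.

Now $HH_*(\T(U))$ is a module over $HH_*(R)=R\oplus\omega(U)$. We claim that multiplication by $1$-forms and the map to relative Hochschild homology give an exact sequence
$$0\to\omega(U)\otimes_RHH_{j-1}(\T(U)/R)\to HH_j(\T(U))\to HH_j(\T(U)/R)\to0 .$$
The claim is local, so we may assume that $\omega$ is trivial on $U$. Then $\T(U)=R\otimes\Lambda$, and the claim follows from the K\"unneth formula. The maps do not depend on the trivialization, so they glue to equivariant maps of sheaves.
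\end{proof}

Let $S_j(U)$ denote the contribution of the elements $g\neq1$ to $HH_j$ in \eqref{eq:sectors}.

\begin{lem}\label{lem:twisted}
The space $S_j(U)$ is the direct sum, over the branch points lying in $U/G$, of spaces $S_{i,j}$ which do not depend on $U$. Restriction maps are the evident projections. Moreover,
$$\sum_{i=1}^3\dim S_{i,j}=\begin{cases}\sum_i(p_i-1)&(j=0),\\ e_j&(j\geq2\text{ even}),\\ e_{j-1}&(j\geq3\text{ odd}),\\0&(\text{otherwise}).\end{cases}$$
\end{lem}
\begin{proof}
Fix $g\neq1$. The $R$-module $HH_*(\T(U),\T(U)g)$ is annihilated by $h-g(h)$ for all $h\in R$. It is therefore supported on the finite set of fixed points of $g$, and can be computed near each such point $c$.

The stabilizer $G_c$ is cyclic of order $p_i$, where $\pi(c)$ is the $i$-th branch point. Near $c$, choose a generator $t$ of $\omega^{-1}$ on which $G_c$ acts by a character $\chi$. This character is faithful. By the K\"unneth formula, the contribution of $(g,c)$ is
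$$HH_*(R,Rg)_c\otimes HH_*(\Lambda,\Lambda g).$$
The first factor is $\C$ in degree zero with trivial $G_c$-action, because the graph of $g$ meets the diagonal transversely at $c$.

We apply Lemma \ref{lem:onevariable} to the second factor, with $\zeta=\chi(g)\neq1$. In weight zero, each of the $p_i-1$ elements $g\in G_c\setminus\{1\}$ contributes one invariant class. In weight $a\geq1$, there are classes only if $\chi(g)=-1$ and $a$ is even. They lie in $HH_a$ and $HH_{a+1}$, and $G_c$ acts on them by $\chi^a$. Such an element $g$ exists, and is then unique, exactly when $p_i$ is even. The two classes are invariant exactly when $p_i$ divides $a$.

Finally, taking $G$-invariants of the sum over all pairs $(g,c)$ amounts to choosing one point $c$ over each branch point and taking $G_c$-invariants.
\end{proof}

\subsection{Gluing the local computations}
For a $G$-invariant open subset $U\subset C$, let $\D(U)$ be the derived category of equivariant quasi-coherent dg $\T$-modules on $U$. If $U$ is affine, this is the derived category of $\T(U)\rtimes G$.

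The category $\D(C)$ has the compact generator $\T\otimes E$. Its derived endomorphism algebra is graded by weight, with parts $\RHom(E,E\otimes\omega^{-a})[a]$ for $a\geq0$. By the proof of Lemma \ref{lem:completion}, this algebra is the $3$-Calabi--Yau completion of $\RHom(E,E)$. Thus $HH_*(B)$ is the Hochschild homology of the compact objects of $\D(C)$.

Cover $C$ by two invariant affine open subsets $U_0$ and $U_1$. The restriction functors
$$\D(C)\to\D(U_0)\quad\text{and}\quad\D(U_1)\to\D(U_0\cap U_1)$$
are localizations. Their kernels are equivalent, since both consist of the modules supported on the finite set $C\setminus U_0$. They are generated by compact objects, namely the modules induced from equivariant coherent sheaves supported on this set. Keller's localization theorem \cite{keller-exact} therefore gives a Mayer--Vietoris sequence in Hochschild homology. In view of \eqref{eq:sectors} and Lemma \ref{lem:twisted}, it breaks up into exact sequences
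\begin{equation}\label{eq:mv}
0\to\bigoplus_aH^1(C,\HH^a_{j+1})^G\to HH_j(B)\to\bigoplus_aH^0(C,\HH^a_j)^G\oplus\bigoplus_iS_{i,j}\to0 .
\end{equation}

\begin{thm}\label{thm:ranks}
The symplectic cohomology of $V_\p$ vanishes in degree $2$ and in degrees greater than $3$. We have
$$\dim SH^3=p_1+p_2+p_3-1,\qquad\dim SH^1=1+r_4+e_2,\qquad\dim SH^0=1+r_3+r_4+e_2,$$
and, for $k\geq1$,
$$\dim SH^{-k}=\begin{cases} r_{k+2}+r_{k+5}+e_{k+3} & (k\text{ odd}),\\ r_{k+3}+r_{k+4}+e_{k+2} & (k\text{ even}).\end{cases}$$
\end{thm}
\begin{proof}
For $a\geq0$, the space $H^0(C,\omega^{-a})^G$ is $\C$ if $a=0$, and zero otherwise. By Serre duality, $H^1(C,\omega^{-a})^G$ has dimension $r_{a+1}$ for $a\geq-1$. We insert these values and Lemma \ref{lem:untwisted} into \eqref{eq:mv}.

Since $r_1=0$, weight zero contributes only $H^0(\mathcal O)$ and $H^1(\omega)$, both to $HH_0$. For odd $a$, the connecting map of the extension defining $\HH^a_{a+1}$ vanishes, because $H^0(C,\omega^{-a})=0$. Hence the groups $H^1$ in weight $a$ contribute
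$$r_{a+1}\ \text{to }HH_{a-1},\qquad r_{a+1}+r_a\ \text{to }HH_a,\qquad r_a\ \text{to }HH_{a+1}.$$
The groups $H^0$ in positive weight vanish unless $a=1$, in which case they contribute one dimension to each of $HH_2$ and $HH_3$.

Now add the contributions of Lemma \ref{lem:twisted} and recall that $r_1=r_2=0$. We obtain $HH_j(B)=0$ for $j<0$ and for $j=1$, together with
\begin{align*}
\dim HH_0(B)&=2+\textstyle\sum_i(p_i-1),\\
\dim HH_2(B)&=1+r_4+e_2,\\
\dim HH_3(B)&=1+r_3+r_4+e_2 .
\end{align*}
For $j\geq4$, we obtain
$$\dim HH_j(B)=\begin{cases}r_{j-1}+r_{j+2}+e_j&(j\text{ even}),\\ r_j+r_{j+1}+e_{j-1}&(j\text{ odd}).\end{cases}$$
The theorem follows from Proposition \ref{prop:sh}.
\end{proof}

In particular, $\dim SH^{-k}(V_\p)=2\delta k+O(1)$. For the triples in Theorem \ref{thm:main}\eqref{item3}, the formula can be rearranged to show the rank predicted by Conjecture \ref{conj:el} and the excess over it.

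\begin{cor}\label{cor:excess}
Suppose that each $p_i$ is either even or equal to $3$, and let $\ell$ be the number of even entries of $\p$. Then, for $k\geq1$,
$$\dim SH^{-k}(V_\p)=\begin{cases}\ell+2r_{k+2}&(k\text{ odd}),\\ \ell+r_{k+1}+r_{k+3}&(k\text{ even}).\end{cases}$$
\end{cor}
\begin{proof}
Let $j\geq4$ be even. The difference $\lceil(j+2)/p_i\rceil-\lceil(j-1)/p_i\rceil$ counts the multiples of $p_i$ among $j-1$, $j$ and $j+1$. It equals $1$ if $p_i=3$. If $p_i$ is even, it equals $1$ when $p_i$ divides $j$, and $0$ otherwise. Hence
$$r_{j+2}-r_{j-1}=3-(3-\ell)-e_j=\ell-e_j .$$
Substitute this into Theorem \ref{thm:ranks}, with $j=k+3$ for odd $k$ and $j=k+2$ for even $k$.
\end{proof}

Thus the excess is accounted for exactly by the invariant differentials of odd degree on $C$.

\section{Examples}\label{section:examples}

It remains to prove part \eqref{item3} of Theorem \ref{thm:main}. The singularity $X_\p$ is isolated, being the suspension of the cusp singularity $T_{p_1,p_2,p_3}$. If it has a small resolution, then it is terminal and Gorenstein, and hence cDV by \cite{reid}. So we only have to find the resolutions.

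\subsection{Singularities of type $cA_2$ and $cA_3$}
We use the following criterion of Katz \cite{katz}. An isolated singularity $uv=f(y,z)$, where $f$ has multiplicity $n+1$, has a small resolution if and only if $f$ has $n+1$ smooth branches. In that case, the exceptional set consists of $n$ curves.

\begin{prop}\label{prop:cA}
For $c\geq4$, the singularity $X_{(2,3,2c)}$ has a small resolution with two exceptional curves. For $b,c\geq2$ with $(b,c)\neq(2,2)$, the singularity $X_{(2,2b,2c)}$ has a small resolution with three exceptional curves.
\end{prop}
\begin{proof}
The stated ranges are those allowed by \eqref{eq:delta}. Completing the square in $x$ turns $F_\p$ into $-uv+f(y,z)$, where
$$f=y^{p_2}+z^{2c}-\tfrac14y^2z^2 .$$
By \eqref{eq:delta}, the point $(2,2)$ is a vertex of the Newton polygon of $f$. The polygon therefore has two edges, with principal parts
$$z^2\big(z^{2c-2}-\tfrac14y^2\big)\quad\text{and}\quad y^2\big(y^{p_2-2}-\tfrac14z^2\big).$$
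The factors in parentheses are reduced, so the Newton--Puiseux algorithm reads off the branches from them. The first edge gives two smooth branches $y=\pm2z^{c-1}+\cdots$. The second gives one smooth branch $y=\frac14z^2+\cdots$ if $p_2=3$, and two smooth branches $z=\pm2y^{b-1}+\cdots$ if $p_2=2b$. Katz's criterion applies in both cases.
\end{proof}

\subsection{Singularities of type $cD_4$}
The conjecture fails even when the exceptional set is irreducible. The resolution below is obtained from the universal flop of length two of Curto and Morrison \cite{cm}. We verify its properties directly.

\begin{prop}\label{prop:cD}
For $c\geq2$, the singularity $X_{(3,3,2c)}$ has a small resolution whose exceptional set is a single $\PP^1$.
\end{prop}
\begin{proof}
Put $T=z^{c-1}$ and
$$H=w^2+x^3+y^3+2xyz+(xy-z^2)T^2 .$$
In the coordinate $z'=2z+z^{2c-2}$, this is $w^2+x^3+y^3+xyz'+\epsilon z'^{2c}$ for a unit $\epsilon$. Choose a unit $\lambda$ with $\epsilon\lambda^{2c-3}=1$. Rescaling $x,y,z'$ by $\lambda$ and $w$ by $\lambda^{3/2}$ turns $H$ into $\lambda^3F_{(3,3,2c)}$. We may therefore work with a small neighbourhood $X$ of the origin in $\{H=0\}$.

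Define $Y\subset\C^4\times\PP^2$, with homogeneous coordinates $[\alpha:\beta:\eta]$ on the second factor, by
\begin{equation}\label{eq:resolution}
\begin{aligned}
\alpha x+\beta y&=\eta T, &\qquad \alpha w&=\eta y-(\alpha z-\beta x)T,\\
\eta^2+\alpha^2y-2\alpha\beta z+\beta^2x&=0, & -\beta w&=\eta x-(\beta z-\alpha y)T .
\end{aligned}
\end{equation}
The projection $Y\to\C^4$ is proper, and its fibre over the origin is the line $L=\{\eta=0\}$. The quadratic equation shows that $(\alpha,\beta)\neq(0,0)$ on $Y$. The equations are preserved by exchanging $(x,\alpha)$ with $(y,\beta)$ and changing the sign of $w$, so it is enough to study the chart $\alpha=1$.

In this chart, the last equation on the right follows from the other three. After eliminating $x$ and $w$, we see that $Y$ is the hypersurface
$$\eta^2+(1-\beta^3)y-2\beta z+\beta^2\eta T=0$$
in the space with coordinates $(\beta,\eta,y,z)$. Along $L=\{\eta=y=z=0\}$, its differential is $(1-\beta^3)\,dy-2\beta\,dz$, which never vanishes. Thus $Y$ is a smooth threefold near $L$, and $T$ does not vanish identically there.

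Next, consider the matrix
$$N=\begin{pmatrix}x^2+yT^2&xy-zT^2+wT\\ xy-zT^2-wT&y^2+xT^2\end{pmatrix},\qquad\det N=T^2H .$$
The equations \eqref{eq:resolution} imply that $(\alpha,\beta)$ lies in the kernel of $N$. Hence a neighbourhood of $L$ in $Y$ maps to $X$. Conversely, suppose that $T\neq0$ and that $(\alpha,\beta)$ is a nonzero vector in the kernel. Then $\eta=(\alpha x+\beta y)/T$ is the unique solution of \eqref{eq:resolution}.

We claim that $N$ is nonzero on $X\setminus\{0\}$. Where $T\neq0$, the vanishing of $N$ would force $dH=0$, contradicting that the singularity is isolated. Where $T=0$, we have $z=0$, and $N=0$ forces $x=y=0$ and then $w=0$. This proves the claim.

It follows that $[\alpha:\beta]$ is determined by any point of $X\setminus\{0\}$, and that $\eta$ then takes at most two values. So $Y\to X$ is finite over $X\setminus\{0\}$ and bijective over $\{T\neq0\}$. Since $X\setminus\{0\}$ is smooth, the map is an isomorphism over it. It is therefore a small resolution with exceptional set $L$.
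\end{proof}

This completes the proof of Theorem \ref{thm:main}. The following table lists $\dim SH^{-k}(V_\p)$, computed by Corollary \ref{cor:excess}, for the first member of each family.
$$\begin{array}{c|c|cccccccccccc}
\p&\ell&k=1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
(3,3,4)&1&3&2&1&1&1&2&3&3&3&2&1&3\\
(2,3,8)&2&2&2&2&2&2&2&2&2&2&2&2&3\\
(2,4,6)&3&3&3&3&3&3&3&3&4&5&4&3&4
\end{array}$$

\subsection{Closed Reeb orbits on the links}
McLean \cite{mclean} proved the following for a Liouville domain with $c_1=0$. If its boundary has only finitely many simple closed Reeb orbits, then the ranks of its symplectic cohomology are uniformly bounded outside a finite range of degrees.

The boundary of $V_\p$ is contactomorphic to the link of $X_\p$. Every contact form defining this contact structure is realized, up to scale, on the boundary of a domain with the same completion as $V_\p$. Theorem \ref{thm:lowerbound} therefore has the following consequence.

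\begin{cor}
If $\p$ satisfies \eqref{eq:delta}, then every contact form defining the canonical contact structure on the link of $X_\p$ has infinitely many simple closed Reeb orbits.
\end{cor}

\begin{thebibliography}{CDGG}

\bibitem[APZ]{apz} N. Adaloglou, F. Pasquotto and A. Zanardini, {\em Symplectic cohomology of quasihomogeneous $cA_n$ singularities}, preprint, 2024.

\bibitem[BJK]{bjk} H. Bae, W. Jeong and J. Kim, {\em Calabi--Yau structures on Rabinowitz Fukaya categories}, arXiv:2304.02561.

\bibitem[Bar]{baranovsky} V. Baranovsky, {\em Orbifold cohomology as periodic cyclic homology}, Internat. J. Math. {\bf 14} (2003), 791--812.

\bibitem[BKL]{bkl} M. Barot, D. Kussin and H. Lenzing, {\em The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. {\bf 362} (2010), 4313--4330.

\bibitem[CDGG]{cdgg} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, {\em Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 57} (2024), 1--85.

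\bibitem[CFO]{cfo} K. Cieliebak, U. Frauenfelder and A. Oancea, {\em Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 43} (2010), 957--1015.

\bibitem[CM]{cm} C. Curto and D. R. Morrison, {\em Threefold flops via matrix factorization}, J. Algebraic Geom. {\bf 22} (2013), 599--627.

\bibitem[EL]{el} J. D. Evans and Y. Lekili, {\em Symplectic cohomology of compound Du Val singularities}, Ann. H. Lebesgue {\bf 6} (2023), 727--765.

\bibitem[Fox]{fox} R. H. Fox, {\em On Fenchel's conjecture about $F$-groups}, Mat. Tidsskr. B (1952), 61--65.

\bibitem[Gan]{ganatra} S. Ganatra, {\em Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GGV]{ggv} S. Ganatra, Y. Gao and S. Venkatesh, {\em Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

\bibitem[GL]{gl} W. Geigle and H. Lenzing, {\em A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. {\bf 1273}, Springer, 1987, 265--297.

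\bibitem[Kat]{katz} S. Katz, {\em Small resolutions of Gorenstein threefold singularities}, Contemp. Math. {\bf 116} (1991), 61--70.

\bibitem[Kea]{keating} A. Keating, {\em Lagrangian tori in four-dimensional Milnor fibres}, Geom. Funct. Anal. {\bf 25} (2015), 1822--1901.

\bibitem[Kel1]{keller-exact} B. Keller, {\em On the cyclic homology of exact categories}, J. Pure Appl. Algebra {\bf 136} (1999), 1--56.

\bibitem[Kel2]{keller-orbit} B. Keller, {\em On triangulated orbit categories}, Doc. Math. {\bf 10} (2005), 551--581.

\bibitem[Kel3]{keller-cy} B. Keller, {\em Deformed Calabi--Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. {\bf 654} (2011), 125--180.

\bibitem[LU]{lu} Y. Lekili and K. Ueda, {\em Homological mirror symmetry for Milnor fibers via moduli of $A_\infty$-structures}, J. Topol. {\bf 15} (2022), 1058--1106.

\bibitem[LM]{lm} H. Lenzing and H. Meltzer, {\em Tilting sheaves and concealed-canonical algebras}, CMS Conf. Proc. {\bf 18}, Amer. Math. Soc., 1996, 455--473.

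\bibitem[Li]{li} Y. Li, {\em Koszul duality via suspending Lefschetz fibrations}, J. Topol. {\bf 12} (2019), 1174--1245.

\bibitem[McL]{mclean} M. McLean, {\em Local Floer homology and infinitely many simple Reeb orbits}, Algebr. Geom. Topol. {\bf 12} (2012), 1901--1923.

\bibitem[Rei]{reid} M. Reid, {\em Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. {\bf 1} (1983), 131--180.

\end{thebibliography}

\end{document}
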